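\documentclass[reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KK}{K_t\cdot K_2}

\title[Forests and cliques with a pendant edge]{Minimal Ramsey graphs for forests and for cliques with a pendant edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_q(H)$ be the least degree that a vertex can have in a minimal $q$-Ramsey graph for $H$. The graph $H$ is called \emph{$s_q$-abundant} if such minimal graphs can have arbitrarily many vertices of this degree. We show that, for every $q\geq 2$, a forest is $s_q$-abundant if and only if it is not a star forest. This answers a question of Boyadzhiyska, Clemens, and Gupta. We then study the clique with a pendant edge, $\KK$, for which $s_q$ was known only when $q=2$. We express $s_q(\KK)$ as the solution of a packing problem for every $q$, prove that $\KK$ is always $s_q$-abundant, and obtain the exact value $s_3(\KK)=(t-1)^2$. Finally, we show that $s_q(H)=q(\delta(H)-1)+1$ for every $q\geq2$ and every $3$-connected graph $H$ of girth at least five.
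\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $G\rightarrow_q H$, and call $G$ \emph{$q$-Ramsey} for $H$, if the edges of $G$ cannot be colored with $q$ colors without creating a monochromatic copy of $H$. By Ramsey's theorem such graphs exist for all $H$ and $q$. Each of them contains a \emph{minimal $q$-Ramsey} graph, that is, one with no $q$-Ramsey proper subgraph. The study of the degrees in these minimal graphs goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}. Its central parameter is
\[
s_q(H)=\min\{\delta(G): G \text{ is minimal $q$-Ramsey for } H\}.
\]

Burr et al.\ proved that $s_2(K_t)=(t-1)^2$. For more colors, Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{FGLPS16} translated the determination of $s_q(K_t)$ into a packing problem and deduced that it has order $q^2$, up to logarithmic factors, for fixed $t\geq 3$; see~\cite{AMSV,GW} for later improvements. For general $H$, an argument of Fox and Lin~\cite{FL} gives
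\begin{equation}\label{eq:FL}
s_q(H)\geq q(\delta(H)-1)+1,
\end{equation}
and $H$ is \emph{$q$-Ramsey-simple} if equality holds. Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ} showed that many bipartite graphs, among them all forests, are $2$-Ramsey-simple.

Boyadzhiyska, Clemens, and Gupta~\cite{BCG} asked whether vertices of degree $s_q(H)$ have to be rare, and made the following definition.

\begin{definition}
A graph $H$ is \emph{$s_q$-abundant} if the number of vertices of degree $s_q(H)$ is unbounded over the minimal $q$-Ramsey graphs for $H$.
\end{definition}

They proved that cycles and cliques $K_t$ with $t\geq3$ are $s_q$-abundant for all $q\geq 2$. Their constructions are assembled from \emph{signal senders}, which force two distant edges to have equal or different colors. This method needs control over the copies of $H$ that arise when gadgets are glued together, and such control is hard to obtain when $H$ has a vertex of degree one, since a single new edge may then complete a copy. In this paper we settle the two cases of this kind that were left open in~\cite{BCG}.

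The first is that of trees. It is shown in~\cite{BCG} that stars are not $s_q$-abundant and that the path with three edges is $s_2$-abundant. The authors ask whether every tree other than a star is $s_q$-abundant~\cite[Question~4.3]{BCG}, and remark that this would be surprising. We prove that the answer is positive and classify all forests. A \emph{star forest} is a graph whose components are stars.

\begin{theorem}\label{thm:forests}
Let $q\geq 2$ be an integer and $H$ be a forest without isolated vertices. Then $H$ is $s_q$-abundant if and only if it is not a star forest.
\end{theorem}

The second case is the graph $\KK$, which consists of $K_t$ and one pendant edge. Fox et al.~\cite{FGLPS14} discovered that $s_2(\KK)=t-1$, which is far from both~\eqref{eq:FL} and $s_2(K_t)$, and $\KK$ is $s_2$-abundant by~\cite[Theorem~1.5]{BCG}. For $q\geq 3$, Clemens, Liebenau, and Reding~\cite{CLR} proved that $K_t$ and $\KK$ do not have the same $q$-Ramsey graphs. However, the signal senders needed in~\cite{BCG} were not available, and to the best of our knowledge neither the value of $s_q(\KK)$ nor abundance had been established for any $q\geq3$. In the next theorem, we use the convention $s_1(K_t)=t-1$.

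\begin{theorem}\label{thm:pendant}
Let $q\geq 2$ and $t\geq 3$ be integers.
\begin{enumerate}[label=(\alph*)]
\item\label{pendant:abundant} The graph $\KK$ is $s_q$-abundant.
\item\label{pendant:bounds} We have $s_{\lfloor q/2\rfloor}(K_t)\leq s_q(\KK)\leq s_{q-1}(K_t)$.
\item\label{pendant:three} We have $s_3(\KK)=(t-1)^2$.
\end{enumerate}
\end{theorem}

Thus, for $q\in\{2,3\}$, adding a pendant edge to $K_t$ has exactly the same effect as removing a color. By part~\ref{pendant:bounds}, $s_q(\KK)$ is quadratic in $q$ up to logarithmic factors, although~\eqref{eq:FL} gives only the bound $1$. All three parts come from Theorem~\ref{thm:formula}, which identifies $s_q(\KK)$ with a list version of the packing parameter of~\cite{FGLPS16}. Its proof uses no signal senders for $\KK$.

Our last result concerns Ramsey simplicity. Grinshpun~\cite[Conjecture~2.8.2]{Gri} conjectured that connected triangle-free graphs are $2$-Ramsey-simple, and the corresponding question for more colors is raised in~\cite[Section~4]{BCG}. For a $3$-connected triangle-free graph $H$, the conjecture is known when the neighborhood of some vertex of minimum degree lies in an independent set of size $2\delta(H)-1$~\cite{Gri}, when $H$ is bipartite~\cite{Gri}, and when $H$ is regular and stays connected after the removal of some closed neighborhood~\cite{GRS}. Simplicity for all $q$ is known for cycles of length at least four~\cite{BCG} and for certain sparse random graphs~\cite{BCDG}. We obtain it under a purely local condition.

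\begin{theorem}\label{thm:girth}
Let $H$ be a $3$-connected graph in which some vertex of minimum degree lies on no cycle of length three or four. Then $H$ is $q$-Ramsey-simple for every $q\geq 2$. In particular, this holds for every $3$-connected graph of girth at least five.
\end{theorem}

\medskip

{\bf Organization of the paper.}
Section~\ref{sec:gadgets} contains the results we quote and the construction of our gadgets. In Section~\ref{sec:applications}, we use them to prove Theorems~\ref{thm:forests}, \ref{thm:pendant}, and~\ref{thm:girth}. Section~\ref{sec:conclusion} describes what our methods leave unresolved.

\medskip

{\bf Notation.}
We write $[n]=\{1,\dots,n\}$, and $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph or hypergraph $G$. A \emph{leaf} is a vertex of degree one. Our target graphs $H$ have no isolated vertices, so neither do their minimal Ramsey graphs. A \emph{$q$-coloring} of $G$ is a map $E(G)\rightarrow[q]$. It is \emph{$H$-free} if no color class contains $H$. A \emph{monochromatic component} is a connected component of a color class. Observe that a coloring is $\KK$-free if and only if every monochromatic $K_t$ is a monochromatic component.

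A \emph{cycle of length $\ell\geq2$} in a hypergraph is a cycle of length $2\ell$ in its vertex--edge incidence graph, and the \emph{girth} is the least length of a cycle. The \emph{chromatic number} of a hypergraph is the least number of classes in a vertex partition in which no class contains an edge.

\section{Construction of the gadgets}\label{sec:gadgets}

\subsection{Sparse hypergraphs and pattern gadgets}

We rely on two known existence results. The first is due to Erd\H{o}s and Hajnal.

\begin{theorem}[\cite{EH}]\label{thm:EH}
For all integers $r,g,m\geq 2$, there is an $r$-uniform hypergraph with girth larger than $g$ and chromatic number larger than $m$.
\end{theorem}

By greedy coloring, a hypergraph of chromatic number larger than $rm$ has a subhypergraph of minimum degree at least $rm$. Hence there is also a nonempty $r$-uniform hypergraph $\cH$ of girth larger than $g$ with $e(\cH)\geq m\,v(\cH)$.

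The second result provides the \emph{pattern gadgets} of Boyadzhiyska, Clemens, and Gupta. We state it in terms of colorings.

\begin{theorem}[{\cite[Theorem~2.4(a)]{BCG}}]\label{thm:pattern}
Let $q\geq 2$, let $Q$ be a $3$-connected graph or a triangle, and let $\Phi$ be a nonempty family of $Q$-free $q$-colorings of a graph $B$. Then $B$ is an induced subgraph of a graph $P$ with the following properties.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P:force} Up to a permutation of the colors, every $Q$-free $q$-coloring of $P$ agrees on $B$ with a member of $\Phi$.
\item\label{P:extend} Every member of $\Phi$ extends to a $Q$-free $q$-coloring of $P$.
\item\label{P:robust} If a set $S$ of new vertices and some edges within $S\cup V(B)$ are added to $P$, then each copy of $Q$ lies in $P$ or in the subgraph induced by $S\cup V(B)$.
\end{enumerate}
\end{theorem}

\subsection{Hub gadgets}

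For Theorem~\ref{thm:forests}, we need a Ramsey graph that stops being Ramsey when all but any $k$ of its leaves are deleted. To make one leaf necessary, Szab\'o et al.~\cite{SZZ} attached leaves to an unbalanced complete bipartite graph. We borrow their way of embedding a tree, but spread the construction over a hypergraph of large girth. The Ramsey property then follows from a global density count, whereas any $k$ leaves can be dealt with locally.

For a connected bipartite graph $F$, let $a(F)$ denote the size of its smaller vertex class. Note that $a(F')\leq a(F)$ for every connected subgraph $F'$ of $F$.

\begin{lemma}\label{lem:hub}
For all integers $q,a,h,k\geq2$, there is a bipartite graph $G$ with a set $L$ of leaves such that the following properties hold.
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H:ramsey} In every $q$-coloring of $G$, some color class contains every tree $T$ with $v(T)\leq h$ and $a(T)\leq a$.
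\item\label{H:local} For every $L'\subseteq L$ with $|L'|\leq k$, the graph $G-(L\setminus L')$ has a $q$-coloring in which every monochromatic component $F$ satisfies $a(F)\leq a-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonempty $q$-uniform hypergraph $\cH$ of girth larger than $k$ with $e(\cH)\geq 2qha\,v(\cH)$. We build $G$ in three steps.
\begin{enumerate}[label=(\roman*)]
\item For every $u\in V(\cH)$, take a set $W_u$ of $a-1$ new vertices, called \emph{hubs}.
\item For every $y\in E(\cH)$, take a new vertex, also denoted by $y$, and join it to all of $\bigcup_{u\in y}W_u$.
\item Attach $qh$ new leaves to every $y\in E(\cH)$. These leaves form the set $L$.
\end{enumerate}
Let $W$ be the set of all hubs.

\medskip

\ref{H:ramsey} Fix a $q$-coloring of $G$. Say that $y\in E(\cH)$ has \emph{type $(i,1)$} if it is joined in color $i$ to at least $a$ hubs, and \emph{type $(i,2)$} if it is joined in color $i$ to at least $a-1$ hubs and at least $h$ vertices of $L$. Every $y$ has a type. Indeed, $y$ is adjacent to $q(a-1)$ hubs, so if it has no type $(i,1)$, then it is joined to exactly $a-1$ hubs in every color, and some color appears on at least $h$ of its pendant edges.

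Hence some set $Y\subseteq E(\cH)$ of size at least $e(\cH)/(2q)>h|W|$ has a common type $(i,j)$. From now on, we consider only edges of color $i$. As long as some hub has at least one but fewer than $h$ neighbors in $Y$, remove these neighbors from $Y$. Each hub causes at most one such step. So the process ends with a nonempty set $Y$ such that every hub with a neighbor in $Y$ has at least $h$ of them.

Let $T$ be a tree with $2\leq v(T)\leq h$ and with vertex classes $A$ and $A'$, where $|A|\leq a$. We embed $T$ greedily, in an order in which every vertex but the first has exactly one earlier neighbor.

If $j=1$, we map $A$ into $W$ and $A'$ into $Y$, starting with a vertex of $A'$. An unused neighbor is always available, because each vertex of $Y$ is adjacent to at least $a$ hubs and each of these has at least $h$ neighbors in $Y$.

If $j=2$, root $T$ at a vertex of $A$. Every vertex of $A'$ that is not a leaf has a child in $A$, and these children are distinct from each other and from the root. So $A'$ contains at most $a-1$ non-leaves. Starting at the root, we map $A$ into $Y$, the non-leaves in $A'$ into $W$, and the leaves in $A'$ into $L$. Each vertex of $Y$ is adjacent to at least $a-1$ hubs and at least $h$ vertices of $L$, so again an unused neighbor is always available.

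\medskip

\ref{H:local} Let $Y'\subseteq E(\cH)$ be the set of neighbors of the vertices in $L'$. Since $|Y'|\leq k$, the edges in $Y'$ form no cycle of $\cH$, and so any $m\geq1$ of them cover more than $m$ vertices. By Hall's theorem, we can choose distinct representatives $u(y)\in y$ for $y\in Y'$. Let $U$ be the set of these representatives, and let $I$ be the incidence graph between $U$ and all of $E(\cH)$. As $|U|\leq k$, the girth condition implies that $I$ is a forest.

We now choose a color $r(u)$ for every $u\in U$ and a bijection $\beta_y:y\rightarrow[q]$ for every $y\in E(\cH)$ so that, for every edge $uy$ of $I$,
\begin{equation}\label{eq:reserved}
\beta_y(u)=r(u)\quad\text{if and only if}\quad y\in Y' \text{ and } u=u(y).
\end{equation}
To do so, go through the vertices of $I$ in an order in which each has at most one earlier neighbor. At every step there is at most one equality or inequality to satisfy, which is possible as $q\geq 2$.

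Give color $\beta_y(u)$ to all edges between $y$ and $W_u$, for all $u\in y\in E(\cH)$. For $y\in Y'$, give color $r(u(y))$ to the edges between $y$ and $L'$. In each color, a vertex $y$ is joined to only one of the sets $W_u$. Therefore the hubs of a monochromatic component $F$ lie in a single set $W_u$. If $F$ contains no edge incident to $L'$, this gives $a(F)\leq a-1$. Otherwise, $F$ contains an edge between $L'$ and some $y\in Y'$. By~\eqref{eq:reserved}, $y$ is the only vertex joined to $W_{u(y)}$ in color $r(u(y))$, so $F$ is a star with center $y$, and $a(F)=1\leq a-1$.
\end{proof}

\subsection{Anchors and excluders}

Throughout this subsection, $q\geq 2$ and $t\geq 3$ are fixed. A pattern gadget for $K_t$ gives no information about a $\KK$-free coloring in which it contains a monochromatic $K_t$. The following gadget rules out such copies.

\begin{lemma}\label{lem:anchor}
There is a graph $J$ with a vertex $z$ such that the following properties hold.
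\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A:free} $J$ has a $K_t$-free $q$-coloring.
\item\label{A:all} In every $\KK$-free $q$-coloring of $J$, all $q$ colors appear at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_0$ be obtained from a minimal $q$-Ramsey graph for $K_t$ by deleting an edge $zz'$. Then $J_0$ has a $K_t$-free $q$-coloring. In every such coloring all colors appear at $z$, since a missing color could be given to $zz'$ without creating a monochromatic $K_t$.

Set $M=q\,v(J_0)$. Form $J$ by replacing every vertex of $J_0$ other than $z$ with an independent set of size $M$, and every edge with a complete bipartite graph. A clique meets each of these sets at most once, so a $K_t$-free coloring of $J_0$ lifts to one of $J$. This gives~\ref{A:free}.

Now take a $\KK$-free $q$-coloring of $J$. Monochromatic copies of $K_t$ of the same color are vertex-disjoint, so there are at most $q\,v(J)/t<M^2$ monochromatic copies in total. Choose one vertex from each of the independent sets, uniformly and independently. Together with $z$, these vertices span a copy of $J_0$. Any given $K_t$ has at least two vertices other than $z$, and thus lies in this copy with probability at most $M^{-2}$. Hence for some choice the copy of $J_0$ contains no monochromatic $K_t$, and~\ref{A:all} follows.
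\end{proof}

To \emph{anchor} a vertex $x$ of a graph means to add a disjoint copy of $J$ and identify $z$ with $x$. By~\ref{A:all}, in a $\KK$-free coloring of the resulting graph, no monochromatic $K_t$ of the original graph contains $x$.

We will also need to force monochromatic copies of $K_t$ in prescribed places. Their vertices cannot be incident to any further edge of the same color. We therefore want a gadget that forbids one color on an edge while adding only edges of that color at its endpoints. The idea of joining vertices completely to a graph with a vertex-Ramsey property is taken from Fox et al.~\cite{FGLPS14}; see also~\cite{GRS}.

\begin{definition}
Let $j\in[q]$ and let $D$ be a $q$-colored graph. Let $D^+$ be obtained from $D$ by adding a disjoint edge $xx'$ and all edges between $\{x,x'\}$ and $V(D)$, which we call \emph{joining edges}. We call $D$ a \emph{$j$-excluder} if the following properties hold.
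\begin{enumerate}[label={\rm(E\arabic*)}]
\item\label{E:free} If all joining edges receive color $j$ and $xx'$ receives any other color, then $D^+$ contains no monochromatic $K_t$.
\item\label{E:force} In every $K_t$-free $q$-coloring of $D^+$ that extends the coloring of $D$, the edge $xx'$ does not have color $j$, and each of $x$ and $x'$ is incident to a joining edge of color $j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:excluder}
For every $j\in[q]$, there exists a $j$-excluder.
\end{lemma}

\begin{proof}
Let $D_0$ be the disjoint union of a $K_{t-2}$ of color $j$ and, for each $i\neq j$, a $K_{t-1}$ of color $i$. By Theorem~\ref{thm:EH}, there is a $v(D_0)$-uniform hypergraph with girth larger than three and chromatic number larger than $q^2$. Let $D$ be obtained by placing a copy of $D_0$ on each of its edges. By the girth condition, these copies are edge-disjoint, and every clique of $D$ with at least two vertices lies in one of them. So $D$ contains no $K_t$, and no $K_{t-1}$ of color $j$.

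\ref{E:free} A monochromatic $K_t$ would contain a joining edge and thus have color $j$. It could not contain both $x$ and $x'$, so it would yield a $K_{t-1}$ of color $j$ in $D$.

\ref{E:force} Given such a coloring $c$, partition $V(D)$ according to the pairs $(c(xd),c(x'd))$ for $d\in V(D)$. One of the $q^2$ classes, say the one belonging to $(i,i')$, contains a copy of $D_0$. If $i\neq j$, then $x$ forms a monochromatic $K_t$ with the $K_{t-1}$ of color $i$ in this copy. So $i=j$, and similarly $i'=j$. Thus $x$ and $x'$ are both joined in color $j$ to a $K_{t-2}$ of color $j$, which implies $c(xx')\neq j$.
\end{proof}

To \emph{attach} an excluder to an edge means to add a disjoint copy of it together with the joining edges.

\subsection{Amalgams}

Let $w$ be a vertex of degree $d$ in a graph $H$, lying in no triangle, and let $S$ be a finite set. For every $d$-element subset $R$ of $S$, take a copy $H_R$ of $H-w$ in which the neighbors of $w$ are identified with the elements of $R$, in any order, and all other vertices are new. We call the union of the graphs $H_R$ an \emph{amalgam} of $(H,w)$ over $S$. Joining a new vertex to any $d$ vertices of $S$ creates a copy of $H$. Constructions of this kind were used in~\cite{BCDG,GRS}. The difficulty is to show that the amalgam itself does not contain $H$, and we do this by counting cycles.

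\begin{lemma}\label{lem:amalgam}
Let $H$ be $2$-connected, and let $w\in V(H)$ lie on no cycle of length three or four. Then no amalgam $\Gamma$ of $(H,w)$ contains a copy of $H$.
\end{lemma}

\begin{proof}
For an edge $e$ of a graph $G$, let $\pi_G(e)=(n_3,n_4,\dots)$, where $n_\ell$ is the number of cycles of length $\ell$ in $G$ that contain $e$. We order these sequences lexicographically.

Let $e'$ be an edge of $H_R$, and let $e$ be the corresponding edge of $H-w$. We claim that
\begin{equation}\label{eq:profile}
\pi_\Gamma(e')<\pi_H(e).
\end{equation}
As $H$ is $2$-connected, some cycle of $H$ contains both $e$ and $w$. Let $\ell$ be the least length of such a cycle. The cycles through $e'$ inside $H_R$ correspond exactly to the cycles through $e$ that avoid $w$. So it suffices to show that every cycle $C\not\subseteq H_R$ through $e'$ has length larger than $\ell$. The two sequences then agree for all lengths below $\ell$, and the entry of $\pi_H(e)$ for length $\ell$ is the larger one.

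Let $C_0$ be the maximal subpath of $C$ that contains $e'$ and uses only edges of $H_R$. Its endpoints are two distinct vertices of $R$. Joining them to $w$ gives a cycle of $H$ through $e$ and $w$, so $e(C_0)+2\geq\ell$. By our assumption on $w$, the set $S$ is independent in $\Gamma$ and no two of its vertices have a common neighbor. Hence the rest of $C$ has at least three edges, and $e(C)\geq e(C_0)+3>\ell$. This proves~\eqref{eq:profile}.

Now suppose that $H$ embeds into $\Gamma$. Choose $e_0\in E(H)$ with $\pi_H(e_0)$ largest, and let $e'$ be its image. Then $\pi_\Gamma(e')\geq\pi_H(e_0)$, which contradicts~\eqref{eq:profile}.
\end{proof}

\section{Applications of the gadgets}\label{sec:applications}

\subsection{Forests}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Set $h=v(H)$. Assume first that $H$ is not a star forest. Let $T$ be a component of $H$ for which $a=a(T)$ is largest, so that $a\geq 2$. Given $k\geq 2$, let $\widetilde G$ be the disjoint union of $qh$ copies of the graph from Lemma~\ref{lem:hub}, and let $\widetilde L$ be the union of their sets $L$.

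In any $q$-coloring of $\widetilde G$, the color given by~\ref{H:ramsey} is the same for at least $h$ of the copies. Embedding the components of $H$ into different copies shows that $\widetilde G\rightarrow_q H$. Let $G'\subseteq\widetilde G$ be minimal $q$-Ramsey for $H$. If $G'$ contained at most $k$ vertices of $\widetilde L$, then~\ref{H:local}, applied in each copy, would give a $T$-free $q$-coloring of $G'$. So $G'$ contains more than $k$ vertices of $\widetilde L$, and all of them are leaves of $G'$. Hence $s_q(H)=1$ and $H$ is $s_q$-abundant.

\medskip

Now let $H$ be a star forest. A disjoint union of sufficiently many large stars is $q$-Ramsey for $H$, and its minimal $q$-Ramsey subgraphs have leaves, so $s_q(H)=1$. Let $G$ be any minimal $q$-Ramsey graph for $H$ that has a leaf. We bound its number of leaves in terms of $q$ and $h$.

First, we have $\Delta(G)\leq qh$. Otherwise, take an edge $e$ at a vertex $z$ of larger degree and an $H$-free $q$-coloring of $G-e$. Some color $i$ appears at least $h$ times at $z$. Giving color $i$ to $e$ creates a monochromatic copy of $H$ through $e$. In this copy, the component containing $e$ can be replaced by a star of the same size and color that is centered at $z$ and avoids both $e$ and the other components. This gives a monochromatic $H$ in $G-e$, a contradiction.

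Call a vertex a \emph{parent} if it is adjacent to a leaf. Let $x$ be a parent of least degree, and let $v$ be a leaf adjacent to $x$. Fix an $H$-free $q$-coloring of $G-v$, and let $d_i$ be the number of edges of color $i$ at $x$. Giving color $i$ to $xv$ creates a monochromatic copy of $H$, in which the component containing $xv$ has at most $d_i+1$ edges. Let $Z_i$ be the vertex set of the remaining components, and set $Z=Z_1\cup\dots\cup Z_q$. The graph $G-v-Z$ contains no star with $d_i+1$ edges of color $i$, since this would complete a monochromatic $H$ in $G-v$. Thus
\[
\Delta(G-v-Z)\leq d_1+\dots+d_q=d_G(x)-1.
\]
By the choice of $x$, every parent other than $x$ and $v$ lies in $Z$ or has a neighbor in $Z$. So there are at most $2+qh(qh+1)$ parents, and each is adjacent to at most $qh$ leaves.
\end{proof}

\subsection{Cliques with a pendant edge}

Fix $q\geq 2$ and $t\geq 3$. A \emph{labeling} of a $q$-colored graph $N$ is a map $\lambda:V(N)\rightarrow[q]$. It is \emph{good} if, for every $i\in[q]$, the vertices with label $i$ span no $K_{t-1}$ of color $i$. In this language, the packing theorem of Fox et al.\ reads as follows. The case $m=1$ is trivial.

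\begin{theorem}[{\cite[Theorem~1.5]{FGLPS16}}]\label{thm:packing}
For every $m\geq1$, the least number of vertices in an $m$-colored graph with no monochromatic $K_t$ and no good labeling $V\rightarrow[m]$ is $s_m(K_t)$.
\end{theorem}

For $\KK$, the right notion allows one label to be forbidden at each vertex.

\begin{definition}
A \emph{restricted pattern} is a pair $(N,f)$, where $N$ is a $q$-colored graph with no monochromatic $K_t$ and $f:V(N)\rightarrow[q]$ is a map such that no edge at a vertex $x$ has color $f(x)$. A labeling $\lambda$ is \emph{admissible} if $\lambda(x)\neq f(x)$ for all $x\in V(N)$. The pattern is \emph{blocking} if no admissible labeling is good. We write $b_q(t)$ for the least number of vertices in a blocking restricted pattern.
\end{definition}

Taking the graph from Theorem~\ref{thm:packing} with $m=q-1$ and setting $f\equiv q$, we see that
\begin{equation}\label{eq:upper}
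b_q(t)\leq s_{q-1}(K_t).
\end{equation}

\begin{theorem}\label{thm:formula}
For all integers $q\geq 2$ and $t\geq 3$, we have $s_q(\KK)=b_q(t)$, and $\KK$ is $s_q$-abundant.
\end{theorem}

A vertex of a monochromatic $K_t$ cannot receive another edge of that color, which is where the forbidden labels come from. The next lemma shows that one forbidden label per vertex is all that can be enforced. A recoloring argument with the same purpose appears in the two-color proof in~\cite{FGLPS14}.

\begin{lemma}\label{lem:disjoint}
If $G\not\rightarrow_q\KK$, then $G$ has a $\KK$-free $q$-coloring in which the monochromatic copies of $K_t$ are pairwise vertex-disjoint.
\end{lemma}

\begin{proof}
Take a $\KK$-free $q$-coloring with as few monochromatic copies of $K_t$ as possible. Each of these copies is a monochromatic component. So two of them are disjoint if they have the same color, and they share at most one vertex otherwise. Suppose that two of them meet, and call their colors red and blue. In the intersection graph of all red and all blue copies of $K_t$, let $\cK$ be the connected component containing these two. For every $K\in\cK$, choose a vertex $u_K$ that $K$ shares with another member of $\cK$, and an edge $e_K$ of $K$ incident to $u_K$. Now switch all edges $e_K$ simultaneously, from red to blue or from blue to red. Exactly one edge of each $K\in\cK$ is switched, so no member of $\cK$ remains monochromatic.

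Suppose that a new monochromatic copy $C$ of $K_t$ appears, say a blue one. Then $C$ contains an edge $e_K=uw$, where $K$ was red and $u=u_K$. Let $K'$ be the formerly blue member of $\cK$ containing $u$. Before the switch, all red edges at $u$ lay in $K$ and all blue edges at $u$ lay in $K'$. So every blue neighbor of $u$ other than $w$ is now in $K'$, and $C$ has a third vertex $z\in V(K')$. Since $w\notin V(K')$, the edge $wz$ was not blue before, so it was red and has been switched. But all red edges at $w$ lay in $K$, and the only switched edge of $K$ is $uw$. This is a contradiction.

The red and blue copies of $K_t$ outside $\cK$ are vertex-disjoint from all switched edges, and the other color classes have not changed. So every remaining monochromatic $K_t$ is still a monochromatic component. The new coloring is therefore $\KK$-free, contradicting the choice of the old one.
\end{proof}

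\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $H=\KK$. We begin with the inequality $s_q(H)\geq b_q(t)$. Let $v$ be a vertex of a minimal $q$-Ramsey graph $G$ for $H$, and color $G-v$ as in Lemma~\ref{lem:disjoint}. For a neighbor $x$ of $v$, let $f(x)$ be the color of the monochromatic $K_t$ containing $x$, or an arbitrary color if there is none. Let $N$ be obtained from the colored graph induced by the neighbors of $v$ by deleting, for every $x$, the edges of color $f(x)$ at $x$. Then $(N,f)$ is a restricted pattern.

Suppose that it has a good admissible labeling $\lambda$, and give color $\lambda(x)$ to each edge $vx$. As $\lambda$ is admissible, the monochromatic copies of $K_t$ in $G-v$ remain monochromatic components. A $K_t$ of color $i$ through $v$ would yield a $K_{t-1}$ of color $i$ whose vertices have label $i$. None of these vertices has $f(x)=i$, so this clique would lie in $N$, which is impossible as $\lambda$ is good. We have thus found an $H$-free coloring of $G$, a contradiction. So $(N,f)$ is blocking and $d_G(v)\geq b_q(t)$.

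\medskip

It remains to construct, for any $k\geq 1$, a graph $\widetilde G\rightarrow_q H$ with vertices $v_1,\dots,v_k$ of degree $b_q(t)$ such that $\widetilde G-v_m\not\rightarrow_q H$ for all $m\in[k]$. Every minimal $q$-Ramsey subgraph of $\widetilde G$ then contains $v_1,\dots,v_k$, and by the lower bound they keep their degrees in it.

Fix a blocking restricted pattern $(N,f)$ with $b_q(t)$ vertices.

\begin{clm}\label{clm:good}
The colored graph $N$ has a good labeling.
\end{clm}

\textit{Proof.}
Delete a vertex $x_0$ and all edges of color $q$ from $N$, and forbid the label $q$ at every remaining vertex. This restricted pattern has fewer than $b_q(t)$ vertices, so it has a good admissible labeling. Since $t-1\geq2$, giving label $q$ to $x_0$ extends it to a good labeling of $N$. \hfill$\checkmark$

\medskip

We define a \emph{block} to be the graph constructed as follows.
\begin{enumerate}[label=(\roman*)]
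\item Start with $N$. For every $x\in V(N)$, add a copy $K^x$ of $K_t$ consisting of $x$ and $t-1$ new vertices.
\item To every edge of $K^x$, attach a $j$-excluder for each color $j\neq f(x)$.
\item To every edge $xy$ of $N$, attach a $j$-excluder for each color $j$ other than $f(x)$, $f(y)$, and the color of $xy$ in $N$.
\item Add a vertex $v$ and join it to all vertices of $N$.
\end{enumerate}

The \emph{active} coloring is the following coloring of the block without $v$. The graph $N$ and all excluders keep their given colorings, each $K^x$ gets color $f(x)$, and the joining edges of each $j$-excluder get color $j$.

To define the \emph{passive} coloring, choose for every $x\in V(N)$ an edge $e_x$ of $K^x$ and a color $j_x\neq f(x)$. Starting from the active coloring, give color $j_x$ to $e_x$, and exchange the colors $j_x$ and $f(x)$ on the $j_x$-excluder attached to $e_x$ and on its joining edges. This turns it into an $f(x)$-excluder. Finally, give color $\lambda(x)$ to each edge $vx$, where $\lambda$ is the labeling from Claim~\ref{clm:good}.

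\begin{clm}\label{clm:block}
The passive coloring is $K_t$-free. In the active coloring, the only monochromatic copies of $K_t$ are the cliques $K^x$, and they are monochromatic components.
\end{clm}

\textit{Proof.}
A copy of $K_t$ that meets an excluder lies within the vertices of this excluder and of the edge it is attached to. By~\ref{E:free}, it is monochromatic in neither coloring. Every other copy of $K_t$ is one of the cliques $K^x$ or lies within $V(N)\cup\{v\}$. The graph $N$ contains no monochromatic $K_t$. In the passive coloring, no $K^x$ is monochromatic, and no monochromatic $K_t$ contains $v$ because $\lambda$ is good. In the active coloring, all joining edges and all edges of $N$ that meet $K^x$ have colors different from $f(x)$. \hfill$\checkmark$

\medskip

Now take $k$ disjoint blocks, and let $v_m$ be the copy of $v$ in the $m$th block. Let $B$ be the disjoint union of all excluders in all blocks. For $m\in[k]$, let $\varphi_m$ be the coloring of $B$ that is active in the $m$th block and passive in the others. Apply Theorem~\ref{thm:pattern} with $Q=K_t$ and $\Phi=\{\varphi_1,\dots,\varphi_k\}$ to obtain a graph $P$, which we take to meet the blocks exactly in $B$. The graph $\widetilde G$ is obtained from the union of $P$ and the blocks by anchoring every vertex of $P$. Each $v_m$ has degree $b_q(t)$ in $\widetilde G$.

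First, we show that $\widetilde G\rightarrow_q H$. Suppose that $c$ is an $H$-free $q$-coloring of $\widetilde G$. Because of the anchors, no monochromatic $K_t$ in the union of $P$ and the blocks contains a vertex of $P$. By~\ref{P:force}, after renaming the colors, $c$ agrees on $B$ with some $\varphi_m$. Consider the $m$th block. As $t\geq3$, every $K_t$ spanned by an excluder and the edge it is attached to contains a vertex of $P$, so~\ref{E:force} applies to all excluders in this block.

The excluders in (ii) force each $K^x$ to be monochromatic in color $f(x)$. Consequently, no other edge at $x$ has color $f(x)$. Together with the excluders in (iii), this shows that $c$ agrees with the given coloring of $N$. It also shows that the labeling $x\mapsto c(v_mx)$ is admissible. Since $(N,f)$ is blocking, $v_m$ forms a monochromatic $K_t$, say of color $i$, with $t-1$ vertices of $N$. Let $x$ be one of them. Then $i\neq f(x)$, so an $i$-excluder is attached to an edge of $K^x$ at $x$. By~\ref{E:force}, $x$ is incident to a joining edge of color $i$. This edge completes a monochromatic copy of $H$, a contradiction.

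Next, we show that $\widetilde G-v_m\not\rightarrow_q H$. Use the active coloring on the $m$th block and the passive coloring on all other blocks. Extend $\varphi_m$ to a $K_t$-free coloring of $P$ by~\ref{P:extend}, and color the anchors as in~\ref{A:free}. Each anchor meets the rest of the graph in one vertex, and $B$ is induced in $P$. So by~\ref{P:robust}, every $K_t$ lies in an anchor, in $P$, or in a block. By Claim~\ref{clm:block}, the only monochromatic ones are the cliques $K^x$ of the $m$th block. Their vertices do not belong to $P$ and hence have no neighbors outside the block. They are therefore monochromatic components, and the coloring is $H$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
Part~\ref{pendant:abundant} and the upper bound in~\ref{pendant:bounds} follow from Theorem~\ref{thm:formula} and~\eqref{eq:upper}.

For the lower bound in~\ref{pendant:bounds}, set $m=\lfloor q/2\rfloor$ and fix disjoint sets $C_1,C_2\subseteq[q]$ of size $m$. Let $(N,f)$ be a restricted pattern with fewer than $s_m(K_t)$ vertices. By Theorem~\ref{thm:packing}, applied to the edges with colors in $C_1$, the vertices with $f(x)\notin C_1$ have a good labeling with labels from $C_1$. Likewise, the other vertices have a good labeling with labels from $C_2$. Together, these form a good admissible labeling of $N$. Hence $b_q(t)\geq s_m(K_t)$.

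We turn to part~\ref{pendant:three}. Set $p=t-1$. Since $s_2(K_t)=p^2$ by~\cite{BEL}, it remains to find a good admissible labeling for every restricted pattern $(N,f)$ with $q=3$ and $v(N)<p^2$. We read colors modulo $3$ and set $V_m=f^{-1}(m)$. Call a pair $(\alpha,\beta)\in[p]^2$ \emph{feasible for $V_m$} if $V_m$ can be labeled with $m+1$ and $m+2$ so that the vertices with label $m+1$ span no $K_\alpha$ of color $m+1$, and those with label $m+2$ span no $K_\beta$ of color $m+2$. Here a single vertex counts as a clique of every color. The following claim refines the greedy argument of Burr et al.~\cite{BEL}.

\begin{clm}\label{clm:feasible}
At most $|V_m|$ pairs are not feasible for $V_m$.
\end{clm}

\textit{Proof.}
Partition $V_m$ into sets $R_1,R_2,\dots$, where $R_\beta$ is the vertex set of a largest clique of color $m+1$ in $V_m\setminus(R_1\cup\dots\cup R_{\beta-1})$, and $R_\beta=\varnothing$ once no vertex is left. If $\alpha>|R_\beta|$, give label $m+2$ to $R_1\cup\dots\cup R_{\beta-1}$ and label $m+1$ to the rest. The rest spans no $K_\alpha$ of color $m+1$, and a clique of color $m+2$ meets each of $R_1,\dots,R_{\beta-1}$ at most once. So $(\alpha,\beta)$ is feasible. The number of remaining pairs is at most $\sum_\beta|R_\beta|=|V_m|$. \hfill$\checkmark$

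\medskip

We look for a triple $(\alpha_1,\alpha_2,\alpha_3)\in[p]^3$ such that $(\alpha_{m+1},\,p+1-\alpha_{m+2})$ is feasible for $V_m$ for every $m$. Each pair that is not feasible for some $V_m$ rules out $p$ triples. By Claim~\ref{clm:feasible}, at most $p\cdot v(N)<p^3$ triples are ruled out, so a suitable triple exists. The three corresponding labelings form an admissible labeling of $N$. A clique of color $i$ whose vertices have label $i$ has at most $\alpha_i-1$ vertices in $V_{i-1}$, at most $p-\alpha_i$ vertices in $V_{i-2}$, and none in $V_i$. So it has fewer than $p$ vertices, and the labeling is good.
\end{proof}

\subsection{Graphs of girth five}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $w$ be a vertex of degree $\delta=\delta(H)$ that lies on no cycle of length three or four, and let $S$ be a set of $q(\delta-1)+1$ vertices. Let $B$ be the union of $q$ amalgams $\Gamma_1,\dots,\Gamma_q$ of $(H,w)$ over $S$ that are disjoint outside $S$. They are edge-disjoint, as $S$ is independent. By Lemma~\ref{lem:amalgam}, the coloring $\varphi$ that gives color $i$ to $\Gamma_i$ is $H$-free. Apply Theorem~\ref{thm:pattern} with $Q=H$ and $\Phi=\{\varphi\}$, and let $\widetilde G$ be obtained from the resulting graph $P$ by joining a new vertex $v$ to all of $S$.

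By~\ref{P:extend}, we have $\widetilde G-v\not\rightarrow_q H$. By~\ref{P:force}, an $H$-free $q$-coloring of $\widetilde G$ would agree with $\varphi$ on $B$ after renaming the colors. But $v$ is joined in a single color $i$ to some set $R\subseteq S$ of size $\delta$, and it then forms a monochromatic $H$ with the copy $H_R$ in $\Gamma_i$. So $\widetilde G\rightarrow_q H$, and every minimal $q$-Ramsey subgraph of $\widetilde G$ contains $v$. Hence $s_q(H)\leq |S|$, which matches~\eqref{eq:FL}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Our results do not give a classification of all $s_q$-abundant graphs. Both abundance proofs depend on knowing where the value of $s_q(H)$ comes from: it equals one for forests, and it is governed by Lemma~\ref{lem:disjoint} for $\KK$. We have no such description for an arbitrary graph with a cut vertex. Still, Theorem~\ref{thm:forests} suggests that stars may be the only connected exceptions.

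\begin{question}
Let $q\geq2$. Is every connected graph that contains a cycle $s_q$-abundant?
\end{question}

For $q\geq4$, Theorem~\ref{thm:formula} does not yield a closed formula for $s_q(\KK)$, just as Theorem~\ref{thm:packing} does not yield one for $s_{q-1}(K_t)$. When $q\in\{2,3\}$, a smallest blocking pattern can be chosen to forbid the same label at every vertex. We do not know whether this persists.

\begin{question}
Does $s_q(\KK)=s_{q-1}(K_t)$ hold for all $q\geq 2$ and $t\geq3$?
\end{question}

Finally, Theorem~\ref{thm:girth} stops short of all $3$-connected triangle-free graphs. If $w$ lies on a cycle of length four, then a detour through the amalgam can be as short as the detour through $w$, and~\eqref{eq:profile} can fail. The assumption of $3$-connectivity, on the other hand, is needed only for Theorem~\ref{thm:pattern}, since Lemma~\ref{lem:amalgam} holds for $2$-connected graphs.

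\begin{question}
Is every $3$-connected triangle-free graph $q$-Ramsey-simple for all $q\geq 2$?
\end{question}

\end{document}
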